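\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title[The first boundary value problem for Abreu's equation]
{A short solution of the first boundary\\ value problem for Abreu's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B.\ Zhou's theorem that, in dimension 2, the
variational form of the first boundary value problem for Abreu's
equation has a unique maximizer, which is smooth and locally uniformly
convex. The proof rests on the observation that an $L^1$ bound for the
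inverse Hessian controls the Hessian determinant from both sides, with no
knowledge of the modulus of convexity. For a penalized equation on a
torus, this $L^1$ bound follows from an integration by parts.
\end{abstract}

\maketitle

\baselineskip=15.8pt
\parskip=3pt

\section{Introduction}

The problem of prescribing the scalar curvature of a toric K\"ahler
metric leads to Abreu's equation \cite{Ab, D1, D2},
\begin{equation}\label{abreu}
(u^{ij})_{ij}=f.
\end{equation}
Here $u$ is a convex function, subscripts denote partial derivatives,
$(u^{ij})=(D^2u)^{-1}$, and repeated indices are summed. The cofactor
matrix $(U^{ij})$ of $D^2u$ is divergence free, so \eqref{abreu} is
equivalent to the system
\begin{equation}\label{system}
U^{ij}w_{ij}=f,\qquad \det D^2u=w^{-1}.
\end{equation}
On a bounded domain $\Om$, it is the Euler equation of
\begin{equation}
J_0(u)=\int_\Om\log\det D^2u\,dx-\int_\Om fu\,dx.
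\end{equation}

Let $\varphi$ be smooth and uniformly convex near $\overline\Om$.
The {\it first boundary value problem} asks for a solution with
$u=\varphi$ and $Du=D\varphi$ on $\p\Om$. In its variational form, one
maximizes $J_0$ over the class
\begin{equation}
\begin{split}
S[\varphi,\Om]=\{v\in C^2(\Om)\cap C^0(\overline\Om)\ |\ \
&v \text{ is convex},\ v=\varphi\text{ on }\p\Om,\\
&Dv(\Om)\subset D\varphi(\overline\Om)\}.
\end{split}
\end{equation}
Our purpose is to give a short proof of the following theorem of
B.\ Zhou \cite[Theorem 1.1]{Z}.

\begin{theo}\label{main}
Let $\Om\subset\R^2$ be a bounded smooth domain and let
$f\in C^\infty(\Om)\cap L^\infty(\Om)$. Then $J_0$ has exactly one
maximizer $u$ in $S[\varphi,\Om]$. It is smooth and locally uniformly
convex in $\Om$, and it solves \eqref{abreu}.
\end{theo}

The domain need not be convex. Uniform convexity of $\varphi$ means that
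for some $a>0$ and some compact neighborhood $N$ of $\overline\Om$,
\begin{equation}\label{uc}
\varphi(y)\ge l_x(y)+a|y-x|^2\qquad\text{for all } x,y\in N,
\end{equation}
where $l_x(y)=\varphi(x)+D\varphi(x)\cdot(y-x)$. This holds whenever
$D^2\varphi>0$ on $\overline\Om$ and $\varphi$ extends to a convex
function on a disc containing $\overline\Om$, since $\varphi-l_x$ is then
nondecreasing along rays from $x$. That is the setting of \cite{Z}
(see the proof of Theorem 5.2 there).

\vskip 10pt

Zhou's proof follows the solution of the affine Plateau problem by
Trudinger and Wang \cite{TW}. He replaces $J_0$ by modified functionals,
finds their maximizers among nonsmooth convex functions, and approximates
these by solutions of penalized second boundary value problems. His
determinant estimates depend on the modulus of convexity, and the hard
part is to show that the limit is strictly convex. This takes estimates
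for the equation of a rotated graph, a blow-up argument, and a second
approximation combined with the Legendre transform. Since then the
second boundary value problem has been solved in much greater generality
\cite{CW, L1}, and the interior estimates under given determinant bounds
have received new proofs \cite{WZ}. We know of no later proof of
Theorem \ref{main} which removes the strict convexity analysis.

Our proof removes it, along with the modified functionals and the second
boundary value problem. In place of the modulus of convexity we use the
quantity
$$\int\sigma_u\,dx,\qquad \sigma_u=\tr\,(D^2u)^{-1}.$$
In Section 2 we show that, for solutions bounded in $C^1$, it controls
$\det D^2u$ from above and below (Lemma \ref{det}). In Section 3 we place
$\Om$ in a torus and penalize $u-\varphi$ outside $\Om$. Testing the
penalized equation with $\varphi-u$ bounds $\int\sigma_u$ independently
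of the penalty. Lemma \ref{det} is then used twice, first to solve the
penalized equation and then, in Section 4, to pass to the limit. An
elementary extension of $\varphi$ is left to the Appendix.

No result of \cite{Z} is used. Besides linear elliptic theory, we quote
only the three classical results of Aleksandrov--Heinz,
Caffarelli--Guti\'errez and Caffarelli stated in Section 2. They serve,
in the usual way, to pass from determinant bounds to higher derivatives.

Several of our devices come from earlier work. Penalization outside $\Om$
is due to Trudinger and Wang \cite{TW}. The quadratic penalty, with the
test function $u-\varphi$, was used for convexity-constrained problems
by Carlier and Radice \cite{CR} and by Le \cite{L2}. Feng and
Sz\'ekelyhidi \cite{FS} solved Abreu's equation on a torus by the
continuity method. The proof of Lemma \ref{det} combines Moser's
logarithmic energy estimate \cite{M} with the choice of a good circle.
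The latter is used for degenerate linear equations in the plane by
Franchi, Serapioni and Serra Cassano \cite{FSS} and by Bella and
Sch\"affner \cite{BS}. The divergence form \eqref{div1} and the auxiliary
function $x\cdot Du-u$ appear in Donaldson's paper \cite{D1}.

\vskip 10pt

\section{Interior estimates}

Throughout this section $B_r\subset\R^2$ is the disc of radius $r$
centered at the origin, and $u$ is a smooth solution of \eqref{abreu} in
$B_{3R}$ with $D^2u>0$ and
\begin{equation}\label{K}
\sup_{B_{3R}}\big(|u|+|Du|+|f|\big)+\int_{B_{3R}}\sigma_u\,dx\le K.
\end{equation}

\begin{lem}\label{det}
There is a constant $C$, depending only on $K$ and $R$, such that
$$|\log\det D^2u|\le C\quad\text{in } B_R.$$
\end{lem}

\begin{proof}
Let $d=\det D^2u$ and $z=\log w=-\log d$. Since $u^{ij}=wU^{ij}$ and
$(U^{ij})_j=0$, we have $(u^{ij})_j=u^{ij}z_j$. Thus \eqref{abreu} reads
\begin{equation}\label{div1}
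Lz:=(u^{ij}z_j)_i=f.
\end{equation}
As $U^{ij}=d\,u^{ij}$ and $d_i=-d\,z_i$, it follows that
\begin{equation}\label{div2}
(U^{ij}z_j)_i=fd-U^{ij}z_iz_j.
\end{equation}

We first bound $z$ in $W^{1,1}$. The map $Du$ is injective and
$|Du|\le K$, so a change of variables and the divergence theorem give
$$\int_{B_{3R}}d\,dx\le\pi K^2,\qquad
\int_{B_{3R}}\Delta u\,dx\le 6\pi RK.$$
In dimension 2 the matrices $(U^{ij})$ and $D^2u$ have the same
eigenvalues. Hence
\begin{equation}\label{ell}
\sigma_u^{-1}|p|^2\le U^{ij}p_ip_j\le \Delta u\,|p|^2
\qquad\text{for all } p\in\R^2.
\end{equation}
Fix $\eta\in C_0^\infty(B_{3R})$ with $0\le\eta\le1$ and $\eta=1$ in
$B_{2R}$. Multiplying \eqref{div2} by $\eta^2$ and integrating by parts,
we get
\begin{align*}
\int\eta^2U^{ij}z_iz_j\,dx
&=\int\eta^2fd\,dx+2\int\eta\, U^{ij}\eta_iz_j\,dx\\
&\le \pi K^3+\frac12\int\eta^2U^{ij}z_iz_j\,dx
+2\int\Delta u\,|D\eta|^2\,dx.
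\end{align*}
So $\int_{B_{2R}}U^{ij}z_iz_j\,dx\le C$. By \eqref{ell}, and by the
inequality $|\log t|\le t+t^{-1}$ applied to the eigenvalues of $D^2u$,
\begin{equation}\label{point}
2|Dz|\le U^{ij}z_iz_j+\sigma_u,\qquad |z|\le\Delta u+\sigma_u.
\end{equation}
Therefore
$$\int_{B_{2R}}(|z|+|Dz|)\,dx\le C.$$

By Fubini's theorem, there is $r\in(R,2R)$ for which
$$\sup_{\p B_r}|z|\le\frac1{2\pi r}\int_{\p B_r}|z|\,ds
+\int_{\p B_r}|Dz|\,ds\le C.$$
To carry this bound into $B_r$, let $\psi=x\cdot Du-u$. Then
$|\psi|\le C$ and $u^{ij}\psi_j=x_i$, so $L\psi=2$. By \eqref{div1},
$$L(K\psi\pm z)=2K\pm f\ge0.$$
The maximum principle gives $K\psi\pm z\le C$ in $B_r$, which proves the
lemma.
\end{proof}

\begin{rem}
The dimension enters this proof in \eqref{ell}, and in the fact that
$W^{1,1}$ functions on $\p B_r$ are bounded.
\end{rem}

The step from Lemma \ref{det} to higher derivatives is standard, see
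\cite[\S5.1]{D1}. We state the results on which it rests. Let $u$ be a
smooth convex function in a disc $B\subset\R^2$ with $|Du|\le K$ and
$0<\lambda\le\det D^2u\le\Lambda$. Let $B'\subset\subset B$ be a smaller
disc, and write
$$S_h(x)=\{y\in B\ |\ u(y)<u(x)+Du(x)\cdot(y-x)+h\}.$$

(a) (Aleksandrov, Heinz \cite{H}; see also \cite{Fi}.)
There is $h_0>0$, depending only on $\lambda,\Lambda,K,B,B'$, such that
$S_{h_0}(x)\subset\subset B$ for all $x\in B'$.

(b) (Caffarelli--Guti\'errez \cite{CG}.)
There are $\tau,\theta\in(0,1)$, depending only on $\lambda,\Lambda$,
such that every solution of $U^{ij}v_{ij}=0$ in a section
$S_h(x)\subset\subset B$ satisfies
$$\osc_{S_{\tau h}(x)}v\le\theta\osc_{S_h(x)}v.$$

(c) (Caffarelli \cite{Caf}, applied in the sections given by (a).)
For $\gamma\in(0,1)$, the norm $\|D^2u\|_{C^\gamma(B')}$ is bounded in
terms of $\|\det D^2u\|_{C^\gamma(B)}$ and
$\gamma,\lambda,\Lambda,K,B,B'$.

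\begin{lem}\label{high}
Assume \eqref{K}, and let $m\ge0$ be an integer and $\alpha\in(0,1)$.
Then
$$\|u\|_{C^{m+4,\alpha}(B_{R/4})}\le C,\qquad
D^2u\ge C^{-1}I\ \text{ in } B_{R/4},$$
where $C$ depends only on $K,R,m,\alpha$ and
$\|f\|_{C^{m,\alpha}(B_R)}$.
\end{lem}

\begin{proof}
By Lemma \ref{det}, we may use (a) and (b) with $B=B_R$ and
$B'=B_{R/2}$. For $x\in B'$ and $h\le h_0$, let $v$ solve
$U^{ij}v_{ij}=0$ in $S_h=S_h(x)$ with $v=w$ on $\p S_h$. The function
$$q(y)=u(x)+Du(x)\cdot(y-x)+h-u(y)$$
vanishes on $\p S_h$, and satisfies $0\le q\le h$ and
$U^{ij}q_{ij}\le-2\lambda$ in $S_h$. By \eqref{system} and the maximum
principle, $|w-v|\le Kq/(2\lambda)$. Hence (b) gives
$$\osc_{S_{\tau h}}w\le\theta\osc_{S_h}w+Kh/\lambda.$$
By iteration, $\osc_{S_h}w\le Ch^\gamma$ for some $\gamma\in(0,\alpha]$.
Since $S_h$ contains every $y\in B$ with $|y-x|<h/(2K)$, this bounds $w$,
and hence $\det D^2u$, in $C^\gamma(B_{R/2})$.

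Now (c) bounds $D^2u$ in $C^\gamma(B_{R/3})$, and the determinant bound
gives $D^2u\ge C^{-1}I$ there. Both equations in \eqref{system} are thus
uniformly elliptic. The lemma follows by applying the Schauder estimates
\cite{GT} alternately to the first equation and to the derivatives of
the second.
\end{proof}

\vskip 10pt

\section{Approximation}

In this section we solve a penalized equation on a torus. By
Lemma \ref{ext} in the Appendix, we may change $\varphi$ away from
$\overline\Om$ so that it is smooth on $\R^2$,
\begin{equation}\label{phi}
aI\le D^2\varphi\le bI,\qquad
\varphi-2a|x|^2\ \text{ is $\ell\mathbb Z^2$-periodic},
\end{equation}
and $\overline\Om\subset Q:=(-\ell/2,\ell/2)^2$, for some $b,\ell>0$.
Let $\T=\R^2/\ell\mathbb Z^2$. We identify periodic functions with
functions on $\T$, and regard $\overline\Om$ also as a subset of $\T$.
Fix $\rho\in C^\infty(\T)$ with
$$\rho=0\ \text{ on }\overline\Om,\qquad
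\rho>0\ \text{ on } E:=\T\setminus\overline\Om.$$
For $k\ge1$ and $g\in C^\infty(\T)$, we look for a function $u$ on $\R^2$
such that
\begin{equation}\label{pen}
(u^{ij})_{ij}=g+k\rho\,(u-\varphi),\qquad D^2u>0,\qquad
u-\varphi\in C^\infty(\T).
\end{equation}
Note that $u^{ij}$ is then periodic, so that integration by parts
produces no boundary terms.

\begin{lem}\label{energy}
Suppose $|g|\le M$. Then every solution of \eqref{pen} satisfies
\begin{equation}\label{en}
\|u-\varphi\|_{C^1(\T)}+\int_\T\sigma_u\,dx
+k\int_\T\rho\,(u-\varphi)^2\,dx\le C,
\end{equation}
where $C$ depends only on $M,a,b,\ell,\rho$, and not on $k$.
\end{lem}

\begin{proof}
Let $\xi=u-\varphi$, so that $D^2\xi\ge-bI$. On a line parallel to the
$x_i$-axis, $\xi_i$ has a zero within distance $\ell$ on either side of
any point. Hence $|\xi_i|\le b\ell$. Integration of \eqref{pen} gives
$k\int_\T\rho\xi\,dx=-\int_\T g\,dx$. As $k\ge1$, the $\rho$-weighted
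mean of $\xi$ is bounded, and so $\|\xi\|_{C^1(\T)}\le C$.

Next multiply \eqref{pen} by $\xi$ and integrate by parts twice. Since
$u^{ij}\xi_{ij}=2-u^{ij}\varphi_{ij}$, we obtain
$$\int_\T u^{ij}\varphi_{ij}\,dx+k\int_\T\rho\,\xi^2\,dx
=2|\T|-\int_\T g\xi\,dx\le C.$$
It remains to note that $u^{ij}\varphi_{ij}\ge a\sigma_u$.
\end{proof}

\begin{prop}\label{exist}
Problem \eqref{pen} has a solution for every $k\ge1$ and every
$g\in C^\infty(\T)$.
\end{prop}

\begin{proof}
Fix $k$ and $\alpha\in(0,1)$. Let $\mathcal I$ be the set of $t\in[0,1]$
for which \eqref{pen} is solvable with $g$ replaced by
$$g_t=tg+(1-t)(\varphi^{ij})_{ij}.$$
The solution $u=\varphi$ shows that $0\in\mathcal I$.

The linearization of $(u^{ij})_{ij}-k\rho(u-\varphi)$ at a solution is
$$P\xi=-(u^{ip}\xi_{pq}u^{qj})_{ij}-k\rho\,\xi.$$
This operator is elliptic and formally self-adjoint, and
$$-\int_\T\xi P\xi\,dx
=\int_\T\big(u^{ip}u^{qj}\xi_{pq}\xi_{ij}+k\rho\,\xi^2\big)\,dx.$$
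If $P\xi=0$, then $D^2\xi=0$ and $\rho\xi=0$, so $\xi=0$. By the Fredholm
alternative, $P:C^{4,\alpha}(\T)\to C^\alpha(\T)$ is invertible. The
implicit function theorem gives $C^{4,\alpha}$ solutions for nearby $t$,
and these are smooth by Schauder theory applied to \eqref{system}.
Hence $\mathcal I$ is open.

Let $u_t$ be a solution for $t\in\mathcal I$. By Lemma \ref{energy}, the
right hand sides $g_t+k\rho(u_t-\varphi)$ are bounded in $C^1(\T)$, and
by periodicity \eqref{K} holds with $R=4\ell$ and with $K$ independent
of $t$. Since $\overline Q\subset B_{R/4}$, Lemma \ref{high} gives
$$\|u_t-\varphi\|_{C^{4,\alpha}(\T)}\le C,\qquad D^2u_t\ge C^{-1}I,$$
where $C$ depends on $k$ but not on $t$. By the Arzel\`a--Ascoli theorem
and the smoothness of $C^{4,\alpha}$ solutions, $\mathcal I$ is closed.
Therefore $1\in\mathcal I$.
\end{proof}

\vskip 10pt

\section{The maximizer}

We now let $k\to\infty$. To identify the limit, we first express the
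boundary condition in terms of the torus. For
$v\in C^2(\Om)\cap C^0(\overline\Om)$ with $v=\varphi$ on $\p\Om$, let
$\bar v$ be the function on $\R^2$ such that $\bar v=v$ in $\Om$,
$\bar v=\varphi$ in $\overline Q\setminus\Om$, and $\bar v-\varphi$ is
periodic.

\begin{lem}\label{class}
The function $v$ belongs to $S[\varphi,\Om]$ if and only if $\bar v$ is
convex.
\end{lem}

\begin{proof}
Let $\tilde v=v$ in $\Om$ and $\tilde v=\varphi$ in $\R^2\setminus\Om$.
Convexity on $\R^2$ is a local property, and $\varphi$ differs from its
lattice translates by affine functions. So $\bar v$ is convex if and only
if $\tilde v$ is. Note also that $D\varphi$ is a bijection of $\R^2$, by
\eqref{phi}.

Let $v\in S[\varphi,\Om]$, and let $l_x$ be the tangent function of
$\varphi$ at a point $x\notin\overline\Om$. If $v-l_x$ were negative
somewhere in $\Om$, it would have an interior minimum. Then
$D\varphi(x)\in Dv(\Om)\subset D\varphi(\overline\Om)$, which is
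impossible. Hence $l_x$ supports $\tilde v$ at $x$, and by continuity
this remains true for $x\in\p\Om$. As $v$ is convex in $\Om$, the
continuous function $\tilde v$ has a local supporting plane at every
point of $\R^2$, and so it is convex.

Conversely, let $\tilde v$ be convex. Given $x\in\Om$, write
$Dv(x)=D\varphi(y)$. If $y\notin\overline\Om$, the convex function
$\tilde v-l_y$ has a strict local minimum at $y$ and another critical
point at $x$, which is impossible. Hence
$Dv(x)\in D\varphi(\overline\Om)$.
\end{proof}

Thus for $v\in S[\varphi,\Om]$, the distribution $D^2\bar v$ is a finite
measure on $\T$ with values in the nonnegative matrices. In particular
$\Delta v\in L^1(\Om)$. Since $\log\det D^2v\le\Delta v$, the value
$J_0(v)\in[-\infty,\infty)$ is well defined.

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps.

(i) {\it Construction of $u$.} Choose $\chi_k\in C_0^\infty(\Om)$ with
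$0\le\chi_k\le1$, equal to $1$ on any given compact subset of $\Om$ when
$k$ is large. Regard $f_k=\chi_kf$ as a smooth function on $\T$, and let
$u_k$ be a solution of \eqref{pen} with $g=f_k$, given by
Proposition \ref{exist}. Since $|f_k|\le\sup_\Om|f|$, estimate \eqref{en}
holds uniformly in $k$.

After passing to a subsequence, $u_k$ converges uniformly to a convex
function $u$ with $u-\varphi$ periodic. By \eqref{en},
$\int_\T\rho(u-\varphi)^2\,dx=0$. Hence $u=\varphi$ in $E$, and by
continuity on $\p\Om$. On any disc compactly contained in $\Om$, the
function $u_k$ solves \eqref{abreu} for large $k$, and \eqref{en} gives
\eqref{K} with $K$ independent of $k$. By Lemma \ref{high}, $u_k\to u$ in
$C^\infty_{loc}(\Om)$, and $u$ is a smooth, locally uniformly convex
solution of \eqref{abreu} in $\Om$. By Lemma \ref{class},
$u\in S[\varphi,\Om]$.

(ii) {\it A variational inequality.} We claim that
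\begin{equation}\label{vi}
\int_\Om(u^{ij}v_{ij}-2)\,dx\le\int_\Om f(v-u)\,dx
\qquad\text{for all } v\in S[\varphi,\Om].
\end{equation}
Write $(u_k^{ij})=(D^2u_k)^{-1}$, and test the equation for $u_k$ with
the periodic function $\bar v-u_k$. Since $\bar v=\varphi$ wherever
$\rho>0$,
$$\int_\T u_k^{ij}\,d\bar v_{ij}-2|\T|
=\int_\Om f_k(v-u_k)\,dx-k\int_\T\rho\,(u_k-\varphi)^2\,dx.$$
The part of the measure $D^2\bar v$ carried by $\p\Om$ makes a
nonnegative contribution to the left hand side, and $|\T|=|\Om|+|E|$.
Hence
\begin{equation}\label{vik}
\int_\Om(u_k^{ij}v_{ij}-2)\,dx+\int_E(u_k^{ij}\varphi_{ij}-2)\,dx
\le\int_\Om f_k(v-u_k)\,dx.
\end{equation}
The inequality $t+t^{-1}\ge2$, applied to the eigenvalues of
$(D^2u_k)^{-1}D^2\varphi$, shows that
$$u_k^{ij}\varphi_{ij}\ge4-\varphi^{ij}(u_k)_{ij}
=2-\varphi^{ij}(u_k-\varphi)_{ij}.$$
So for $\zeta\in C_0^\infty(E)$ with $0\le\zeta\le1$,
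$$\int_Eu_k^{ij}\varphi_{ij}\,dx
\ge2\int_E\zeta\,dx-\int_E(\zeta\varphi^{ij})_{ij}(u_k-\varphi)\,dx
\longrightarrow2\int_E\zeta\,dx.$$
Letting $\zeta$ increase to $1$, we see that the integral over $E$ in
\eqref{vik} has nonnegative lower limit. Now \eqref{vi} follows from
\eqref{vik}, by Fatou's lemma for $u_k^{ij}v_{ij}\ge0$ and dominated
convergence on the right.

(iii) {\it Maximality and uniqueness.} Taking $v=\varphi$ in \eqref{vi},
we get $\sigma_u\in L^1(\Om)$. By the second inequality in \eqref{point},
$J_0(u)$ is finite. Let $v\in S[\varphi,\Om]$ with $J_0(v)>-\infty$. The
eigenvalues $\mu_1,\mu_2$ of $(D^2u)^{-1/2}D^2v\,(D^2u)^{-1/2}$ are then
positive almost everywhere, and by \eqref{vi},
\begin{align*}
J_0(u)-J_0(v)&=\int_\Om f(v-u)\,dx-\int_\Om\log(\mu_1\mu_2)\,dx\\
&\ge\int_\Om\sum_{i=1}^2(\mu_i-1-\log\mu_i)\,dx\ \ge\ 0.
\end{align*}
So $u$ is a maximizer. If $J_0(v)=J_0(u)$, then $\mu_1=\mu_2=1$ almost
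everywhere, and hence $D^2v=D^2u$ in $\Om$. The function $v-u$ is then
harmonic in $\Om$ and vanishes on $\p\Om$. Therefore $v=u$.
\end{proof}

\begin{rem}
The smoothness of $\Om$ was used only to know that $\p\Om$ has measure
zero and lies in the closure of $\R^2\setminus\overline\Om$. So
Theorem \ref{main} also holds for bounded Lipschitz domains.
\end{rem}

\vskip 10pt

\section{Appendix: Extension of the boundary data}

Here we justify the normalization \eqref{phi}, by the usual construction
with a maximum and a mollification.

\begin{lem}\label{ext}
Assume \eqref{uc}. Then there are $\ell>0$ and $\Phi\in C^\infty(\R^2)$
such that $\overline\Om\subset(-\ell/2,\ell/2)^2$, $\Phi=\varphi$ near
$\overline\Om$, $D^2\Phi\ge aI$, and $\Phi-2a|y|^2$ is
$\ell\mathbb Z^2$-periodic. In particular, $D^2\Phi$ is bounded.
\end{lem}

\begin{proof}
The function
$$F(y)=\sup_{x\in N}\big\{l_x(y)+a|y-x|^2\big\},\qquad y\in\R^2,$$
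equals $\varphi$ on $N$, and $F-a|y|^2$ is convex with at most linear
growth. Choose $c$ so large that $2a|y|^2-c\le\varphi$ on $N$, and let
$$G=\max\{F,\ 2a|y|^2-c\}.$$
Then $G=\varphi$ on $N$, $G-a|y|^2$ is convex, and $G=2a|y|^2-c$ outside
a bounded set. Let $G_\epsilon$ be the mollification of $G$ by a radial
kernel supported in $B_\epsilon$. Then $D^2G_\epsilon\ge2aI$, the
function $G_\epsilon-2a|y|^2$ is constant outside a bounded set, and
$G_\epsilon\to\varphi$ in $C^2$ on compact subsets of the interior
of $N$.

Take a smooth cut-off function $\chi$, supported in the interior of $N$
and equal to $1$ near $\overline\Om$. For small $\epsilon$, the function
$$\Phi_0=G_\epsilon+\chi\,(\varphi-G_\epsilon)$$
satisfies $D^2\Phi_0\ge aI$ and equals $\varphi$ near $\overline\Om$.
Choose $\ell$ so large that $Q=(-\ell/2,\ell/2)^2$ contains $N$ and
$\Phi_0-2a|y|^2$ is constant near $\p Q$. The required function is the
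sum of $2a|y|^2$ and the periodic extension of
$(\Phi_0-2a|y|^2)|_{\overline Q}$.
\end{proof}

\begin{thebibliography}{FSS}

\bibitem[Ab]{Ab} M. Abreu,
K\"ahler geometry of toric varieties and extremal metrics,
{\it Internat. J. Math.} 9 (1998), 641--651.

\bibitem[BS]{BS} P. Bella and M. Sch\"affner,
Local boundedness and Harnack inequality for solutions of linear
nonuniformly elliptic equations,
{\it Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem[Caf]{Caf} L. A. Caffarelli,
Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation,
{\it Ann. of Math.} 131 (1990), 135--150.

\bibitem[CG]{CG} L. A. Caffarelli and C. E. Guti\'errez,
Properties of the solutions of the linearized Monge-Amp\`ere equation,
{\it Amer. J. Math.} 119 (1997), 423--465.

\bibitem[CR]{CR} G. Carlier and T. Radice,
Approximation of variational problems with a convexity constraint by PDEs
of Abreu type,
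{\it Calc. Var. Partial Differential Equations} 58 (2019), Paper No. 170.

\bibitem[CW]{CW} A. Chau and B. Weinkove,
Monge-Amp\`ere functionals and the second boundary value problem,
{\it Math. Res. Lett.} 22 (2015), 1005--1022.

\bibitem[D1]{D1} S. K. Donaldson,
Interior estimates for solutions of Abreu's equation,
{\it Collect. Math.} 56 (2005), 103--142.

\bibitem[D2]{D2} S. K. Donaldson,
Constant scalar curvature metrics on toric surfaces,
{\it Geom. Funct. Anal.} 19 (2009), 83--136.

\bibitem[FS]{FS} R. Feng and G. Sz\'ekelyhidi,
Periodic solutions of Abreu's equation,
{\it Math. Res. Lett.} 18 (2011), 1271--1279.

\bibitem[Fi]{Fi} A. Figalli,
{\it The Monge-Amp\`ere Equation and Its Applications},
European Mathematical Society, Z\"urich, 2017.

\bibitem[FSS]{FSS} B. Franchi, R. Serapioni and F. Serra Cassano,
Irregular solutions of linear degenerate elliptic equations,
{\it Potential Anal.} 9 (1998), 201--216.

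\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger,
{\it Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem[H]{H} E. Heinz,
\"Uber die Differentialungleichung $0<\alpha\le rt-s^2\le\beta<\infty$,
{\it Math. Z.} 72 (1959), 107--126.

\bibitem[L1]{L1} N. Q. Le,
$W^{4,p}$ solution to the second boundary value problem of the prescribed
affine mean curvature and Abreu's equations,
{\it J. Differential Equations} 260 (2016), 4285--4300.

\bibitem[L2]{L2} N. Q. Le,
Singular Abreu equations and minimizers of convex functionals with a
convexity constraint,
{\it Comm. Pure Appl. Math.} 73 (2020), 2248--2283.

\bibitem[M]{M} J. Moser,
On Harnack's theorem for elliptic differential equations,
{\it Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang,
The affine Plateau problem,
{\it J. Amer. Math. Soc.} 18 (2005), 253--289.

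\bibitem[WZ]{WZ} L. Wang and B. Zhou,
Interior estimates for Monge-Amp\`ere type fourth order equations,
{\it Rev. Mat. Iberoam.} 39 (2023); arXiv:2206.02309.

\bibitem[Z]{Z} B. Zhou,
The first boundary value problem for Abreu's equation,
{\it Int. Math. Res. Not.} 2012, no. 7, 1439--1484; arXiv:1009.1834.

\end{thebibliography}

\end{document}
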